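\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{booktabs,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Ical}{\mathcal I}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Qcal}{\mathcal Q}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Repart}{Re}
\DeclareMathOperator{\Impart}{Im}
\DeclareMathOperator{\dv}{div}
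\allowdisplaybreaks[2]

\title[Nonradial dynamics of the Boussinesq equation]{Nonradial scattering and threshold dynamics for the generalized Boussinesq equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study large solutions of the generalized Boussinesq equation in the energy space over $\R^d$, $d\ge2$, without any symmetry assumption. In the defocusing case, every solution scatters for all powers strictly between the mass-critical and energy-critical ones. In the focusing case we treat the energy-subcritical powers $p\ge1+\frac4{d-1}$, which include the cubic equation in three dimensions. Every solution below the ground state energy then scatters or blows up in finite time. For $d\le5$ we also classify the solutions at the ground state energy and prove a trichotomy slightly above it. The proof adapts the plane coercivity of Chen and Wang to a virial identity localized to a cylinder around the path of a compact solution.
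\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The equation and the ground state}
This paper concerns real-valued solutions of the generalized ``good'' Boussinesq equation
\begin{equation}\label{eq:bq}
 \partial_t^2u-\Delta u+\Delta^2u+\mu\Delta(|u|^{p-1}u)=0,\qquad
 (u,\partial_tu)(0)=(u_0,u_1)\in\Hcal.
\end{equation}
Here $\Hcal=H^1(\R^d)\times\dot H^{-1}(\R^d)$, with $\dot H^{-1}=|\nabla|L^2$. The equation is focusing for $\mu=1$ and defocusing for $\mu=-1$. We always assume
\begin{equation}\label{eq:range}
 d\ge2,\qquad 1+\frac4d<p<1+\frac4{d-2},
\end{equation}
where the upper bound is $\infty$ if $d=2$. With $N(u)=\int|u|^{p+1}\dd x$, the energy is
\[
 E(u_0,u_1)=J(u_0)+\frac12\|u_1\|_{\dot H^{-1}}^2,\qquad
 J(u)=\frac12\|u\|_{H^1}^2-\frac\mu{p+1}N(u).
\]
We say that $u$ scatters forward if it exists for all $t\ge0$ and, for some solution $u_+$ of the linear equation,
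\[
 \|(u-u_+,\partial_tu-\partial_tu_+)(t)\|_{\Hcal}\to0\qquad(t\to\infty).
\]
It scatters backward if $u(-t)$ scatters forward. It blows up in a time direction if the corresponding endpoint of its maximal lifespan is finite.

Let $Q$ be the positive radial $H^1$ solution of $-\Delta Q+Q=Q^p$. It is unique \cite{Kwong}, it is a Schwartz function, and it is a stationary solution of the focusing equation. Set
\[
 G=\|Q\|_{H^1}^2=N(Q),\qquad \beta=\frac12-\frac1{p+1},\qquad E_*=\beta G.
\]
Thus $E_*$ is the focusing energy of $(Q,0)$. The function $Q$ attains the best constant in the Sobolev inequality
\begin{equation}\label{eq:sharp}
 N(u)\le G\bigl(\|u\|_{H^1}^2/G\bigr)^{\frac{p+1}2}.
\end{equation}
We write $\Qcal=\{(\pm Q(\cdot-y),0):y\in\R^d\}$ for the ground state orbit, and $\rho$ for the distance to $\Qcal$ in $\Hcal$.

In one dimension, Bona and Sachs \cite{BS} studied the Cauchy problem and the stability of solitary waves, and Liu \cite{Liu} obtained invariant sets of global and of blow-up solutions. Small-data scattering was proved by Liu \cite{Liu2} and by Cho and Ozawa \cite{CO}, among others. Chen, Guo and Shao \cite{CGS} developed the theory in the energy space and proved scattering for large \emph{radial} data in the defocusing case, for $d\ge3$. Li, Wang and Zhang \cite{LWZ} recently classified the \emph{even} solutions of the one-dimensional focusing equation with a large power, up to energies slightly above $E_*$.

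We know of no large-data scattering theorem for \eqref{eq:bq} that does not assume a symmetry. The equation has neither Galilean nor Lorentz invariance. A minimal nonscattering solution therefore cannot be brought to rest, and the standard virial argument does not apply to it.

\subsection{Main results}
We remove the symmetry assumption. In the focusing case we require, in addition to \eqref{eq:range},
\begin{equation}\label{eq:plane-range}
 p\ge1+\frac4{d-1}.
\end{equation}
For $d=3$ the resulting range is $3\le p<5$.

\begin{theorem}[Nonradial scattering]\label{thm:below}
Assume \eqref{eq:range}, and let $(u_0,u_1)\in\Hcal$.
\begin{enumerate}
\item If $\mu=-1$, the solution is global and scatters in both directions.
\item Let $\mu=1$, assume \eqref{eq:plane-range}, and suppose $E(u_0,u_1)<E_*$. If $\|u_0\|_{H^1}<\|Q\|_{H^1}$, the solution is global and scatters in both directions. Otherwise it blows up in both directions.
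\end{enumerate}
\end{theorem}

In the next statement, a symmetry transform of a solution $u$ is any of the solutions $\pm u(\pm t+t_0,x-y)$, with the two signs chosen independently.

\begin{theorem}[Threshold classification]\label{thm:threshold}
Let $\mu=1$ and $d\le5$, and assume \eqref{eq:range} and \eqref{eq:plane-range}. There are solutions $Q^-$ and $Q^+$ of energy $E_*$ which converge exponentially in $\Hcal$ to $(Q,0)$ as $t\to\infty$. The solution $Q^-$ scatters backward, and $Q^+$ blows up backward. Every solution with $E(u_0,u_1)=E_*$ is described as follows.
\begin{enumerate}
\item If $\|u_0\|_{H^1}<\|Q\|_{H^1}$, it scatters in both directions or is a symmetry transform of $Q^-$.
\item If $\|u_0\|_{H^1}=\|Q\|_{H^1}$, it is an element of $\Qcal$.
\item If $\|u_0\|_{H^1}>\|Q\|_{H^1}$, it blows up in both directions or is a symmetry transform of $Q^+$.
\end{enumerate}
\end{theorem}

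\begin{theorem}[Trichotomy above the threshold]\label{thm:above}
Let $\mu,d,p$ be as in Theorem~\ref{thm:threshold}. For every $\delta>0$ there is $\varepsilon>0$ such that each solution with $E\le E_*+\varepsilon^2$ scatters forward, blows up forward, or stays within distance $\delta$ of $\Qcal$ for all large $t$.
\end{theorem}

These statements follow the pattern established for the Schr\"odinger and Klein--Gordon equations by Kenig and Merle \cite{KM}, Duyckaerts and Merle \cite{DM}, and Nakanishi and Schlag \cite{NS}. Table~\ref{tab:results} places them next to the earlier large-data results for \eqref{eq:bq}.

\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.2}
\caption{Large-data scattering and classification for \eqref{eq:bq}. Each result has its own range of powers.}
\label{tab:results}
\begin{tabular}{@{}lllll@{}}
\toprule
Dimension & Sign & Data & Energy & Reference\\
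\midrule
$d\ge3$ & defocusing & radial & arbitrary & Chen--Guo--Shao \cite{CGS}\\
$d=1$ & focusing & even & up to $E_*+\varepsilon^2$ & Li--Wang--Zhang \cite{LWZ}\\
$d\ge2$ & defocusing & general & arbitrary & Theorem~\ref{thm:below}\\
$d\ge2$ & focusing & general & below $E_*$ & Theorem~\ref{thm:below}\\
$2\le d\le5$ & focusing & general & up to $E_*+\varepsilon^2$ & Theorems~\ref{thm:threshold}, \ref{thm:above}\\
\bottomrule
\end{tabular}
\end{table}

We do not treat $d=1$, the endpoints of \eqref{eq:range}, or focusing scattering for $p<1+\frac4{d-1}$. In the last range our coercivity inequality is false, as shown in Section~\ref{subsec:plane}.

\subsection{Outline of the proof}
The main step is a rigidity theorem for solutions that are precompact modulo translations. The center of such a solution may travel at a positive speed. We show that it nevertheless stays close to a straight line on suitable long intervals, and we use a virial weight that depends only on the $d-1$ variables orthogonal to this line. Transverse virial identities were used by Pausader \cite{Pausader} for the defocusing beam equation.

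For the focusing equation, the resulting functional controls only the derivatives along one hyperplane, so its sign is not given by the usual variational estimates. We obtain the sign from an idea of Chen and Wang \cite[Lemma~3.1]{CW}, who studied the energy-critical Schr\"odinger equation on $\R^3$ at the ground state energy. They dilate a function along a plane until its norm equals that of the ground state, and then apply the sharp Sobolev inequality. Lemma~\ref{lem:plane} is this argument for \eqref{eq:sharp}. Other nonradial focusing problems without Galilean invariance were recently solved in \cite{CN,IN,IKN}. The closest to ours is the work of Inui, Komada and Nishimura \cite{IKN} on the fourth-order Schr\"odinger equation. It uses a virial identity orthogonal to the momentum, under a condition on the power analogous to \eqref{eq:plane-range}.

At energy $E_*$ and $p=1+\frac4{d-1}$, the transverse functional can vanish away from $\Qcal$. Adding a small multiple of the equipartition identity produces a lower bound proportional to $\rho$. As in \cite{DM,DR}, the localization errors are also proportional to $\rho$. We then measure time by $\int\rho\dd t$. In this variable a single argument excludes compact solutions below the threshold and shows that those at the threshold converge to a fixed ground state.

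The reduction to compact solutions follows \cite{KM}, in the function spaces of \cite{FXC}. The solutions $Q^\pm$ come from a Lyapunov--Perron argument, with the linear decomposition used in \cite{DM,CW}. Blow-up is proved by the concavity method of \cite{Levine,PS}, which was applied to \eqref{eq:bq} in \cite{Liu}. We subtract a fixed low-frequency function so that the assumption $u_0\in\dot H^{-1}$ is not needed.

Section~\ref{sec:prelim} contains the local and variational theory. Rigidity is proved in Section~\ref{sec:rigidity} and applied in Section~\ref{sec:compactness}. Section~\ref{sec:local} constructs and characterizes $Q^\pm$, and Section~\ref{sec:proofs} completes the proofs of the three theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and local theory}
We write $\|\cdot\|$ for the $H^1$ norm, $\|\cdot\|_s$ for the $L^s$ norm, and $\langle\cdot,\cdot\rangle$ for the real $L^2$ pairing. Put
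\[
 \omega=|\nabla|\langle\nabla\rangle,\qquad U=|\nabla|\langle\nabla\rangle^{-1},\qquad
 S(t)=e^{-it\omega},\qquad f(z)=|\Repart z|^{p-1}\Repart z.
\]
The map $(u,\partial_tu)\mapsto v=u+i\omega^{-1}\partial_tu$ is an isometry of $\Hcal$ onto $H^1(\R^d;\C)$, and we identify the two spaces. Whenever $v$ is given, $u$ and $w$ denote
\[
 u=\Repart v,\qquad w=\nabla|\nabla|^{-1}\langle\nabla\rangle\Impart v.
\]
The vector field $w$ is curl free, and $\|v\|^2=\|u\|^2+\|w\|_2^2$. Equation \eqref{eq:bq} becomes $\partial_tv=-i\omega v+i\mu Uf(v)$, or
\begin{equation}\label{eq:system}
 \partial_tu=-\dv w,\qquad \partial_tw=-\nabla J'(u),\qquad J'(u)=u-\Delta u-\mu f(u).
\end{equation}
Since $\partial_tv=-\dv w-iUJ'(u)$, we have
\begin{equation}\label{eq:speed}
 \|\partial_tv\|_{H^{-1}}\le\|w\|_2+\|J'(u)\|_{H^{-1}}.
\end{equation}

Fix the exponents
\[
 r=p+1,\qquad \nu=d\Bigl(\frac12-\frac1r\Bigr),\qquad q=\frac2\nu,\qquad a=\frac{p-1}{1-\nu}.
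\]
Condition \eqref{eq:range} says that $\frac2{p+1}<\nu<1$. Hence $a>q>2$ and $a>p$. For an interval $I$, let
\[
 X(I)=L^a(I;L^r),\qquad Z(I)=L^\infty(I;H^1)\cap L^q(I;W^{1,r}).
\]
We use the dispersive estimate of Gustafson, Nakanishi and Tsai \cite[Theorem~2.1]{GNT}: for $d\ge2$,
\begin{equation}\label{eq:dispersive}
 \|S(t)g\|_r\lesssim|t|^{-\nu}\|g\|_{r'}.
\end{equation}
It is stated there for $\sqrt{-\Delta(2-\Delta)}$, as a bound from $\dot B^0_{r',2}$ to $\dot B^0_{r,2}$ with a gain at low frequencies. Rescaling and the Littlewood--Paley embeddings give \eqref{eq:dispersive}. By density, $\|S(t)g\|_r\to0$ as $|t|\to\infty$ for every $g\in H^1$.

For $s\in[-\infty,\infty]$, set $\Ical_sF(t)=i\mu\int_s^tS(t-\tau)UF(\tau)\dd\tau$. The multiplier $U$ is bounded on $L^r$ and $L^{r'}$. Thus \eqref{eq:dispersive}, the Hardy--Littlewood--Sobolev inequality and the $TT^*$ argument give
\begin{gather}
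 \|S(t)g\|_{L^qL^r}\lesssim\|g\|_2,\qquad
 \|\Ical_sF\|_{L^\infty L^2\cap L^qL^r}\lesssim\|F\|_{L^{q'}L^{r'}},\label{eq:strichartz}\\
 \Bigl\|\int_\R\|S(t-\tau)UF(\tau)\|_r\dd\tau\Bigr\|_{L^a_t}\lesssim\|F\|_{L^{a/p}L^{r'}},\label{eq:hls}\\
 \|S(t)g\|_{X(\R)}\lesssim\|g\|_2^{q/a}\|S(t)g\|_{L^\infty L^r}^{1-q/a}\lesssim\|g\|.\label{eq:free}
\end{gather}
H\"older's inequality gives
\begin{equation}\label{eq:holder}
 \|f(v)-f(\tilde v)\|_{r'}\lesssim(\|v\|_r+\|\tilde v\|_r)^{p-1}\|v-\tilde v\|_r,\qquad
 \|\nabla f(v)\|_{r'}\lesssim\|v\|_r^{p-1}\|\nabla v\|_r.
\end{equation}
A solution on $I$ is a function $v\in C(I;H^1)\cap L^q_{\rm loc}(I;W^{1,r})$ such that $v(t)=S(t-s)v(s)+\Ical_sf(v)(t)$ for $s,t\in I$. The next two lemmas are standard (compare \cite{CGS,FXC}).

\begin{lemma}\label{lem:lwp}
Each $v(0)\in H^1$ generates a unique maximal solution on an interval $(T_-,T_+)$, and its energy is conserved. If $T_+<\infty$, then $\|v(t)\|\to\infty$ as $t\to T_+$. If $\|v\|_{X([0,T_+))}<\infty$, then $T_+=\infty$ and $v$ scatters forward.
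\end{lemma}

\begin{proof}
On an interval of length $T$, \eqref{eq:holder} gives
\[
 \|f(v)\|_{L^{q'}W^{1,r'}}\lesssim T^{1-\nu}\|v\|_{L^\infty H^1}^{p-1}\|v\|_{L^qW^{1,r}},
\]
and the corresponding difference estimate holds without derivatives. Closed balls of $Z$ are complete in the metric of $L^qL^r$. By \eqref{eq:strichartz}, the Duhamel map is a contraction of such a ball, for a time that depends only on $\|v(0)\|$. This gives existence and the blow-up alternative, and the difference estimate gives uniqueness.

Let $M_n$ be convolution with a smooth, compactly supported approximate identity. Then
\[
 \frac{\mathrm d}{\mathrm dt}E(M_nv)=\mu\langle M_nf(u)-f(M_nu),\partial_tM_nu\rangle.
\]
On a compact interval, $\partial_tM_nu=U\langle\nabla\rangle^2M_n\Impart v$ is bounded in $L^qW^{-1,r}$. The first factor tends to zero in $L^{q'}W^{1,r'}$, by continuity of $f:W^{1,r}\to W^{1,r'}$ and dominated convergence. Hence $E$ is conserved.

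Finally, $\frac1{q'}=\frac{p-1}a+\frac1q$, so $\|f(v)\|_{L^{q'}W^{1,r'}}\lesssim\|v\|_X^{p-1}\|v\|_Z$. Dividing $[0,T_+)$ into finitely many intervals with small $X$ norm gives $v\in Z([0,T_+))$. Thus $T_+=\infty$, and $S(-t)v(t)$ converges in $H^1$ by \eqref{eq:strichartz}.
\end{proof}

\begin{lemma}[Stability]\label{lem:stability}
For each $A\ge0$ there are $\varepsilon_A,C_A>0$ with the following property. Let $v$ be a solution on $I\ni s$, let $\|\tilde v\|_{X(I)}\le A$, and put
\[
 g=\tilde v-S(t-s)v(s)-\Ical_sf(\tilde v).
\]
If $\|g\|_{X(I)}\le\varepsilon_A$, then $\|v-\tilde v\|_{X(I)}\le C_A\|g\|_{X(I)}$.
\end{lemma}

\begin{proof}
It suffices to consider $t\ge s$. The function $m(t)=\|v-\tilde v\|_{X([s,t])}$ is continuous. Divide $I\cap[s,\infty)$ at points $s=t_0<t_1<\cdots$ into at most $1+(A/\eta)^a$ intervals on which $\|\tilde v\|_X\le\eta$. For $t_j\le t\le t_{j+1}$, \eqref{eq:hls} and \eqref{eq:holder} yield
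\[
 m(t)\le\|g\|_X+CA^{p-1}m(t_j)+C\eta^{p-1}m(t)+Cm(t)^p.
\]
Choose $\eta$ with $C\eta^{p-1}=\frac12$. A continuity argument and induction on $j$ complete the proof.
\end{proof}

Taking $\tilde v=0$ shows that $\|v\|_{X(I)}\lesssim\|S(t-s)v(s)\|_{X(I)}$ whenever the right side is small. We call this the small-data bound.

\subsection{Variational estimates}
Let $D(u)=\langle J'(u),u\rangle=\|u\|^2-\mu N(u)$. Then
\begin{equation}\label{eq:energy-split}
 E(v)=\beta\|u\|^2+\frac1{p+1}D(u)+\frac12\|w\|_2^2.
\end{equation}
To treat both signs together, we adopt the convention
\[
 G=E_*=\infty\quad\text{and}\quad\rho\equiv1\qquad\text{when }\mu=-1.
\]
By \eqref{eq:sharp} and \eqref{eq:energy-split},
\begin{equation}\label{eq:lower}
 \|u\|^2\le G\quad\Longrightarrow\quad D(u)\ge0,\quad E(v)\ge\beta\|v\|^2.
\end{equation}
Moreover $D(u)>0$ if $0<\|u\|^2<G$. On bounded subsets of $H^1$,
\begin{equation}\label{eq:rho-bound}
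 \|w\|_2+\|J'(u)\|_{H^{-1}}\lesssim\rho(v),
\end{equation}
because $J'$ is Lipschitz on bounded sets and, for $\mu=1$, vanishes on $\Qcal$.

We need two classical facts about $Q$.
\begin{enumerate}
\item[(Q1)] If $u_n$ is real, $\|u_n\|^2\to G$ and $N(u_n)\to G$, then the distance from $u_n$ to $\Qcal$ tends to zero \cite{Lions,Kwong}.
\item[(Q2)] The operator $L=-\Delta+1-pQ^{p-1}$ has Morse index one, and its kernel is spanned by $\partial_1Q,\dots,\partial_dQ$ \cite{Weinstein,Kwong}.
\end{enumerate}
If $\mu=1$, $E(v)\le E_*$ and $\|u\|^2=G$, then \eqref{eq:energy-split} forces $D(u)=0$ and $w=0$, so $v\in\Qcal$ by (Q1). Since the elements of $\Qcal$ are stationary, the sign of $\|u(t)\|^2-G$ is constant along any solution with $E\le E_*$. In particular the set
\[
 \Acal=\{v\in H^1:E(v)\le E_*,\ \|u\|^2<G\}
\]
is invariant, and solutions in $\Acal$ are global by \eqref{eq:lower}. For $\mu=-1$, the set $\Acal$ is all of $H^1$.

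\begin{lemma}\label{lem:L}
Let $g\in H^1$ be real with $\langle Lg,g\rangle<0$. If $k\in H^1$ is real and $\langle Lk,g\rangle=0$, then
\[
 \langle Lk,k\rangle\ge0,\qquad
 \|k\|^2\le C_g\Bigl(\langle Lk,k\rangle+\sum_j\langle k,\partial_jQ\rangle_{H^1}^2\Bigr).
\]
\end{lemma}

\begin{proof}
If the first inequality failed, $L$ would be negative definite on the span of $g$ and $k$, contrary to (Q2). If the second failed, there would be admissible $k_n\rightharpoonup k$ with $\|k_n\|=1$ along which the bracket tends to zero. The potential term is weakly continuous, so $\int pQ^{p-1}k^2=1$ and $\langle Lk,k\rangle\le0$. Thus $k$ is a null vector of a nonnegative form on the $L$-orthogonal complement of $g$, and so is $L$-orthogonal to that complement. It is also $L$-orthogonal to $g$, whence $Lk=0$. This is impossible, because $k\ne0$ and $k$ is orthogonal to the kernel of $L$.
\end{proof}

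Since $LQ=-(p-1)(1-\Delta)Q$, the lemma applies with $g=Q$ to every $k$ that is orthogonal to $Q$ in $H^1$.

\begin{lemma}\label{lem:distance}
Let $\mu=1$. There are $\delta_0,C_0>0$ with the following property. Suppose that $0\le\varepsilon\le1$ and $E(v)\le E_*+\varepsilon^2$, and that $\rho(v)\le\delta_0$ or $\|u\|^2\ge G$. Then
\[
 \rho(v)+\|J'(u)\|_{H^{-1}}\le C_0(|D(u)|+\varepsilon).
\]
\end{lemma}

\begin{proof}
Suppose first that $\rho=\rho(v)$ is small. The distance is then attained, and by symmetry we may assume that it is attained at $Q$. Hence $u=Q+\alpha Q+k$, where $k$ is orthogonal in $H^1$ to $Q$ and to every $\partial_jQ$, and $\rho^2=G\alpha^2+\|k\|^2+\|w\|_2^2$. The functional $J$ is $C^2$, with $J'(Q)=0$ and $J''(Q)=L$. Therefore
\begin{align*}
 2(E(v)-E_*)&=\|w\|_2^2+\langle Lk,k\rangle-(p-1)G\alpha^2+o(\rho^2),\\
 D(u)&=-(p-1)G\alpha+o(\rho).
\end{align*}
The first line and Lemma~\ref{lem:L} give $\rho\lesssim|\alpha|+\varepsilon$. The second then gives $\rho\lesssim|D(u)|+\varepsilon$, and \eqref{eq:rho-bound} controls $J'(u)$.

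Suppose next that $\|u\|^2\ge G$, and put $m=|D(u)|+\varepsilon$. By \eqref{eq:energy-split},
\[
 (\|u\|^2-G)+\|w\|_2^2+|N(u)-G|\lesssim m.
\]
If $m$ is small, (Q1) reduces us to the first case. Otherwise
\[
 \rho(v)+\|J'(u)\|_{H^{-1}}\lesssim1+\|v\|+N(u)^{\frac p{p+1}}\lesssim1+m\lesssim m.\qedhere
\]
\end{proof}

\subsection{Weak limits and compact orbits}
The next lemma allows us to work with one profile at a time.

\begin{lemma}\label{lem:weak}
Let $v_n$ be global solutions that are bounded in $X(\R)\cap L^\infty(\R;H^1)$. Suppose that $s_n\to s_*\in[-\infty,\infty]$ and $S(-s_n)v_n(s_n)\rightharpoonup\psi$ in $H^1$. Along a subsequence, $v_n(t)\rightharpoonup V(t)$ for every $t$, where
\[
 V\in X(\R),\qquad V=S(t)\psi+\Ical_{s_*}f(V).
\]
If $\psi=0$, then $\|1_Kv_n\|_{X(\R)}\to0$ along this subsequence for every compact $K\subset\R^{1+d}$.
\end{lemma}

\begin{proof}
The derivatives $\partial_tv_n$ are bounded in $L^\infty H^{-1}$, so the Arzel\`a--Ascoli theorem gives the weak limit $V$. Fatou's lemma gives $V\in X(\R)$. By Rellich's theorem, for each $t$ we have $v_n(t)\to V(t)$ in $L^r_{\rm loc}$, and hence $f(v_n(t))\rightharpoonup f(V(t))$ in $L^{r'}$.

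Pair the Duhamel formula for $v_n$ with a Schwartz function. The part of the integral where $|t-\tau|\le T$ converges by dominated convergence. Since $1-\frac pa=\nu-\frac1a$, H\"older's inequality and \eqref{eq:dispersive} bound the remaining part by $CT^{-1/a}\|v_n\|_X^p$, and likewise for $V$. Letting $T\to\infty$ gives the equation for $V$.

If $\psi=0$, then \eqref{eq:hls} gives $\|V\|_{X(I)}\le C\|V\|_{X(I)}^p$ for every interval $I$ with endpoint $s_*$. This norm depends continuously on the other endpoint and tends to zero as $I$ shrinks. Hence $V=0$, and the last assertion follows by dominated convergence in $t$.
\end{proof}

\begin{definition}[Almost periodicity]
A solution $v$ is almost periodic on $I$ if there is a function $x:I\to\R^d$ such that $\{v(t,\cdot+x(t)):t\in I\}$ has compact closure $\Ccal$ in $H^1$.
\end{definition}

A nonzero solution in $\Acal$ has positive energy, so in that case $0\notin\Ccal$. Such a solution is almost periodic as soon as every sequence $v(t_n)$ has a subsequence that converges after translations. Indeed, choose $x(t)$ so that $\int_{B(x(t),1)}|v(t)|^2$ is at least half of its supremum over all unit balls. If $v(t_n,\cdot+y_n)$ converges, its limit is nonzero, and therefore $x(t_n)-y_n$ is bounded.

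\section{Rigidity of almost periodic solutions}\label{sec:rigidity}

In this section and the next, we assume that either $\mu=-1$, or $\mu=1$ and \eqref{eq:plane-range} holds. We show that a nonzero solution in $\Acal$ that is almost periodic on $[0,\infty)$ must converge to a ground state.

\subsection{Hyperplane coercivity}\label{subsec:plane}
For a linear hyperplane $\Pi\subset\R^d$, let $P_\Pi$ be the orthogonal projection onto $\Pi$. The following lemma and its proof are adapted from \cite[Lemma~3.1]{CW}.

\begin{lemma}[Hyperplane coercivity]\label{lem:plane}
Let $\mu=1$, and let $u\in H^1$ be real with $\|u\|^2\le G$ and $J(u)\le E_*$. For every hyperplane $\Pi$,
\begin{equation}\label{eq:plane}
 \|P_\Pi\nabla u\|_2^2\ge(d-1)\beta N(u).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:lower}, $J(su)$ is nondecreasing for $0\le s\le1$. Replacing $u$ by $su$ and letting $s\uparrow1$, we may assume that $0<\|u\|^2<G$. Write $N=N(u)$ and $A=\|P_\Pi\nabla u\|_2^2$. Then $N<G$, and $A>0$ by Plancherel's theorem. Put
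\[
 \theta=\frac{(d-1)(p-1)}4,
\]
so that \eqref{eq:plane-range} reads $\theta\ge1$. In coordinates $(y,z)\in\Pi\times\Pi^\perp$, let $u_\lambda(y,z)=\lambda^{\frac{d-1}2}u(\lambda y,z)$. This dilation preserves the $L^2$ norms of $u$ and $\partial_zu$, and
\[
 \|u_\lambda\|^2=\|u\|^2+(\lambda^2-1)A,\qquad N(u_\lambda)=\lambda^{2\theta}N.
\]
Take $\lambda^2=1+(G-\|u\|^2)/A$, so that $\|u_\lambda\|^2=G$. By \eqref{eq:sharp} and Bernoulli's inequality,
\[
 G\ge\lambda^{2\theta}N\ge N+\frac{\theta N}A\bigl(G-\|u\|^2\bigr).
\]
The hypothesis $J(u)\le E_*$ is equivalent to $G-\|u\|^2\ge\frac2{p+1}(G-N)$. Inserting this and dividing by $G-N$ gives $A\ge\frac{2\theta}{p+1}N=(d-1)\beta N$.
\end{proof}

Condition \eqref{eq:plane-range} cannot be dropped from the lemma. If $\theta<1$ and $u\ne0$ is small, then $u_\lambda$ satisfies the hypotheses for all $\lambda\le1$ but violates \eqref{eq:plane} as $\lambda\to0$. If $\theta=1$, the dilated ground states $Q_\lambda$, $0<\lambda<1$, have energy $E_*$ and give equality.

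\subsection{Static virial coercivity}
Define
\[
 K_\Pi(v)=\|P_\Pi w\|_2^2+\|P_\Pi\nabla u\|_2^2-\mu(d-1)\beta N(u),\qquad
 F(v)=D(u)-\|w\|_2^2.
\]
The functional $F$ compensates for the cases of equality in \eqref{eq:plane}.

\begin{proposition}\label{prop:static}
Let $\Ccal\subset H^1\setminus\{0\}$ be compact, and suppose that $E(v)\le E_*$ and $\|u\|^2\le G$ on $\Ccal$. There are $\kappa,c_0>0$ such that, for every $v\in\Ccal$ and every hyperplane $\Pi$,
\[
 K_\Pi(v)+\kappa F(v)\ge c_0\rho(v).
\]
\end{proposition}

\begin{proof}
We have $K_\Pi(v)\ge\|P_\Pi w\|_2^2$ on $\Ccal$. This is clear for $\mu=-1$ and follows from Lemma~\ref{lem:plane} for $\mu=1$.

Let $\delta_1\in(0,1)$ be small. If $\rho(v)\le\delta_1$, then $\mu=1$, and Lemma~\ref{lem:distance} with $\varepsilon=0$ gives
\[
 F(v)\ge C_0^{-1}\rho(v)-\rho(v)^2\ge(2C_0)^{-1}\rho(v).
\]
On this part of $\Ccal$, any $\kappa>0$ will do.

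The pairs $(v,\Pi)$ with $v\in\Ccal$ and $\rho(v)\ge\delta_1$ form a compact set $\Sigma$, on which $K_\Pi(v)$ and $F(v)$ are continuous. Suppose that $K_\Pi(v)=0$ at a point of $\Sigma$. Then $P_\Pi w=0$. Since $\widehat w(\xi)$ is parallel to $\xi$ and $d\ge2$, it follows that $w=0$. Hence $u\ne0$, and $\|u\|^2<G$ because $\rho(v)>0$. Thus $F(v)=D(u)>0$.

Consequently $K_\Pi(v)\ge m$ on $\Sigma\cap\{F\le0\}$ for some $m>0$. Choose $\kappa$ with $\kappa\sup_\Ccal|F|<m$. Then $K_\Pi+\kappa F$ is positive on $\Sigma$, and so has a positive lower bound there. Since $\rho$ is bounded on $\Ccal$, the proof is complete.
\end{proof}

\subsection{Estimates localized to a cylinder}

\begin{lemma}\label{lem:identities}
Let $v$ be a solution, and let $b:\R^d\to\R^d$ be smooth and bounded together with its derivatives. Then $\frac{\mathrm d}{\mathrm dt}\int u\,b\cdot w\dd x=\Tcal_b(v)$, where, with summation over $j$ and $k$,
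\begin{equation}\label{eq:T}
\begin{split}
 \Tcal_b(v)={}&\int\partial_kb_j\,(w_jw_k+\partial_ju\,\partial_ku)\dd x+\int u\nabla u\cdot\nabla\dv b\dd x\\
 &+\frac12\int\dv b\,\Bigl(u^2+|\nabla u|^2-|w|^2-\frac{2p\mu}{p+1}|u|^{p+1}\Bigr)\dd x.
\end{split}
\end{equation}
Moreover, for $R>0$, $\Gamma_R=(1-R^2\Delta)^{-1}$ and any fixed real $\ell\in H^1$,
\begin{equation}\label{eq:equipartition}
 \frac{\mathrm d}{\mathrm dt}\bigl\langle u-\ell,(R^{-2}-\Delta)^{-1}\partial_tu\bigr\rangle
 =\langle(1-\Gamma_R)w,w\rangle-\langle J'(u),(1-\Gamma_R)(u-\ell)\rangle.
\end{equation}
\end{lemma}

\begin{proof}
For smooth $u$ and smooth curl-free $w$, integration by parts gives
\begin{align*}
 -\int(\dv w)\,b\cdot w&=\int\partial_kb_j\,w_jw_k-\frac12\int\dv b\,|w|^2,\\
 -\int u\,b\cdot\nabla(u-\Delta u)&=\int\partial_kb_j\,\partial_ju\,\partial_ku
 +\frac12\int\dv b\,(u^2+|\nabla u|^2)+\int u\nabla u\cdot\nabla\dv b.
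\end{align*}
Apply the mollifier $M_n$ to \eqref{eq:system} and use these formulas for $M_nu$ and $M_nw$. Their right sides converge as $n\to\infty$. The only other term is $\mu\int M_nu\,b\cdot M_n\nabla f(u)$. By \eqref{eq:holder}, it converges locally in $L^1_t$ to
\[
 \mu\int u\,b\cdot\nabla f(u)=-\frac{p\mu}{p+1}\int\dv b\,|u|^{p+1}.
\]
This proves the first identity. Both factors on the left of \eqref{eq:equipartition} belong to $C_tH^1\cap C^1_tH^{-1}$, so the product rule applies. The identity then follows from $\partial_t^2u=\Delta J'(u)$ and $-\Delta(R^{-2}-\Delta)^{-1}=1-\Gamma_R$.
\end{proof}

Formula \eqref{eq:T} also makes sense for an affine field $b(x)=P_\Pi(x-x_0)$. Its value is then
\begin{equation}\label{eq:T-linear}
 \Tcal_\Pi(v)=K_\Pi(v)+\frac{d-1}2F(v).
\end{equation}
Along a solution, we abbreviate $\rho(v(t))$ to $\rho(t)$.

\begin{proposition}\label{prop:cylinder}
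Let $v$ be a nonzero solution in $\Acal$ that is almost periodic on an interval $I$. There are $R_0,C>0$ with the following property. If $[t_1,t_2]\subset I$, $R\ge R_0$, and $\Pi$ is a hyperplane such that
\begin{equation}\label{eq:in-cylinder}
 |P_\Pi(x(t)-x(t_1))|\le R/2\qquad(t_1\le t\le t_2),
\end{equation}
then
\begin{equation}\label{eq:cylinder}
 \int_{t_1}^{t_2}\rho(t)\dd t\le CR\bigl(\rho(t_1)+\rho(t_2)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Take $\kappa$ and $c_0$ from Proposition~\ref{prop:static}, whose conclusion is invariant under translations. Let $R\ge1$, and let $\chi\in C_c^\infty(\R^d)$ equal one on the unit ball. Put $x'=P_\Pi(x-x(t_1))$, $b(x)=\chi(x'/R)x'$, and
\[
 \mathcal V(t)=\int u\,b\cdot w\dd x+\Bigl(\frac{d-1}2-\kappa\Bigr)\bigl\langle u,(R^{-2}-\Delta)^{-1}\partial_tu\bigr\rangle.
\]
Since $|b|\lesssim R$ and $|\xi|(R^{-2}+|\xi|^2)^{-1}\le R$, we have
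\begin{equation}\label{eq:V-bound}
 |\mathcal V(t)|\lesssim R\|u\|_2\|w\|_2\lesssim R\rho(t).
\end{equation}
By Lemma~\ref{lem:identities} and \eqref{eq:T-linear},
\[
 \mathcal V'=K_\Pi(v)+\kappa F(v)+\mathcal E_1(v)+\Bigl(\frac{d-1}2-\kappa\Bigr)\mathcal E_2(v),
\]
where $\mathcal E_1=\Tcal_b-\Tcal_\Pi$ and $\mathcal E_2(v)=\langle J'(u),\Gamma_Ru\rangle-\langle\Gamma_Rw,w\rangle$. We claim that both errors are $o(1)\rho(t)$ as $R\to\infty$, uniformly in $t_1$, $t_2$, $\Pi$ and $t\in[t_1,t_2]$.

The operators $\Gamma_R$ commute with translations and tend to zero strongly in $H^1$, hence uniformly on $\Ccal$. Together with \eqref{eq:rho-bound}, this proves the claim for $\mathcal E_2$.

The functional $\mathcal E_1$ is the integral over $\Omega=\{|x'|\ge R\}$ of a quadratic form in $(u,\nabla u,w)$ and a multiple of $|u|^{p+1}$, with uniformly bounded coefficients. Put
\[
 \eta=\|u\|_{H^1(\Omega)}+\|u\|_{L^r(\Omega)}+\|w\|_{L^2(\Omega)}.
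\]
By \eqref{eq:in-cylinder}, $\Omega\subset\{|x-x(t)|\ge R/2\}$. Compactness therefore gives $\eta\to0$ uniformly as $R\to\infty$. If $\rho(t)\ge\eta$, then $|\mathcal E_1(v)|\lesssim\eta^2\le\eta\rho(t)$. For large $R$, this covers the case $\mu=-1$.

If $\rho(t)<\eta$, choose $Q_*\in\Qcal$ with $\|v(t)-Q_*\|\le2\rho(t)$. Since $Q_*$ is stationary, Lemma~\ref{lem:identities} gives $\Tcal_b(Q_*)=0$ for every value of the radius. Letting the radius tend to infinity gives $\Tcal_\Pi(Q_*)=0$, and so $\mathcal E_1(Q_*)=0$. The norms of $Q_*$ on $\Omega$ are $O(\eta)$. By H\"older's inequality,
\[
 |\mathcal E_1(v)|=|\mathcal E_1(v)-\mathcal E_1(Q_*)|\lesssim(\eta+\eta^p)\rho(t).
\]
This proves the claim. Hence $\mathcal V'\ge\frac{c_0}2\rho$ when $R\ge R_0$, and \eqref{eq:cylinder} follows from \eqref{eq:V-bound}.
\end{proof}

\subsection{Motion of the center}
It remains to find cylinders that contain long parts of the path $x(t)$.

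\begin{lemma}\label{lem:center}
For $v$ as in Proposition~\ref{prop:cylinder} and $s<t$ in $I$,
\[
 |x(t)-x(s)|\lesssim1+\int_s^t\rho(\tau)\dd\tau.
\]
\end{lemma}

\begin{proof}
As $|y|\to\infty$, we have $\langle g(\cdot-y),h\rangle_{H^{-1}}\to0$ uniformly for $g,h\in\Ccal$. Since $0\notin\Ccal$, there are $c_1,C_1>0$ such that
\[
 \|v(t')-v(s')\|_{H^{-1}}\le c_1\quad\Longrightarrow\quad|x(t')-x(s')|\le C_1.
\]
By \eqref{eq:speed} and \eqref{eq:rho-bound}, $\|\partial_tv\|_{H^{-1}}\lesssim\rho$. We can therefore divide $[s,t]$ into $O(1+\int_s^t\rho)$ intervals, to each of which this implication applies.
\end{proof}

\begin{proposition}[Rigidity]\label{prop:rigidity}
Let $v$ be a nonzero solution in $\Acal$ that is almost periodic on $[0,\infty)$. Then $\mu=1$, $E(v)=E_*$, and for some $c>0$,
\begin{equation}\label{eq:decay}
 \int_t^\infty\bigl(\rho(s)+\|\partial_tv(s)\|_{H^{-1}}\bigr)\dd s\lesssim e^{-ct}\qquad(t\ge0).
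\end{equation}
Moreover, $v$ is not almost periodic on $\R$.
\end{proposition}

\begin{proof}
The function $\rho(t)$ is positive, continuous and bounded. Let $\tau(t)=\int_0^t\rho$, and suppose that $\tau(t)\to\infty$. For $n\ge1$, define
\[
 \gamma_n(\sigma)=\frac{x(\tau^{-1}(n\sigma))-x(0)}n,\qquad0\le\sigma\le1.
\]
By Lemma~\ref{lem:center}, $|\gamma_n(\sigma)-\gamma_n(\sigma')|\lesssim|\sigma-\sigma'|+\frac1n$. The piecewise affine interpolants of $\gamma_n$ at the points $j/n$ are thus uniformly Lipschitz and lie within $O(1/n)$ of $\gamma_n$. Along a subsequence, $\gamma_n$ converges uniformly to a Lipschitz curve $\gamma$.

Choose $\sigma_0\in(0,1)$ at which $\gamma$ is differentiable, and a hyperplane $\Pi$ with $P_\Pi\gamma'(\sigma_0)=0$. Given $\varepsilon>0$, there is $h\in(0,1-\sigma_0)$ such that
\[
 |P_\Pi(\gamma(\sigma)-\gamma(\sigma_0))|\le\varepsilon h/4\qquad(\sigma_0\le\sigma\le\sigma_0+h).
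\]
For large $n$ in the subsequence, \eqref{eq:in-cylinder} then holds with
\[
 t_1=\tau^{-1}(n\sigma_0),\qquad t_2=\tau^{-1}(n\sigma_0+nh),\qquad R=\varepsilon nh\ge R_0.
\]
Now \eqref{eq:cylinder} gives $nh\le2C\varepsilon nh\sup\rho$, which is false for small $\varepsilon$.

Hence $\int_0^\infty\rho<\infty$, and in particular $\mu=1$. By Lemma~\ref{lem:center}, $x(t)$ is bounded, so the forward orbit itself is precompact in $H^1$. Since $\|\partial_tv\|_{H^{-1}}\lesssim\rho$, the solution converges in $H^{-1}$, and therefore in $H^1$. The limit belongs to $\Qcal$ because $\rho$ is integrable. Thus $E(v)=E_*$ and $\rho(t)\to0$.

We may now apply \eqref{eq:cylinder} with one fixed $R$ and let $t_2\to\infty$. The function $m(t)=\int_t^\infty\rho$ satisfies $m\lesssim\rho=-m'$, which gives \eqref{eq:decay}.

If $v$ were almost periodic on $\R$, the same conclusions would hold as $t\to-\infty$. Then $x(t)$ would be bounded on $\R$. Letting $t_1\to-\infty$ and $t_2\to\infty$ in \eqref{eq:cylinder} would give $\rho\equiv0$, which is impossible in $\Acal$.
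\end{proof}

\section{Scattering and approach to the ground state orbit}\label{sec:compactness}

For $0\le E<E_*$, let $\Lambda(E)$ be the supremum of $\|v\|_{X(\R)}$ over all solutions in $\Acal$ with energy at most $E$. By \eqref{eq:lower}, \eqref{eq:free} and the small-data bound, $\Lambda(E)$ is finite for small $E$. We prove that it is finite for every $E<E_*$, and then apply the same compactness argument at the threshold.

\subsection{Compactness}

\begin{lemma}\label{lem:ps}
Let $E_c\le E_*$ be finite and positive, and suppose that $\Lambda(E)<\infty$ for every $E<E_c$. Let $v_n$ be solutions on intervals $I_n\ni0$ such that
\[
 \limsup_{n\to\infty}E(v_n)\le E_c,\qquad\|u_n(0)\|^2\le G,
\]
and
\begin{equation}\label{eq:two-sided}
 \|v_n\|_{X(I_n\cap(-\infty,0])}\to\infty,\qquad\|v_n\|_{X(I_n\cap[0,\infty))}\to\infty.
\end{equation}
Then a subsequence of $v_n(0)$ converges in $H^1$ after spatial translations.
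\end{lemma}

\begin{proof}
We pass to subsequences freely. By \eqref{eq:lower}, $\limsup\|v_n(0)\|^2\le E_c/\beta\le G$. The small-data bound and \eqref{eq:free} give times $s_n$ with $\|S(-s_n)v_n(0)\|_r\gtrsim1$. A bounded sequence in $H^1$ that does not tend to zero in $L^r$ has translates with a nonzero weak limit \cite{Lions}. After translating, we can therefore write
\[
 v_n(0)=S(s_n)(\psi+z_n),\qquad\psi\ne0,\qquad z_n\rightharpoonup0.
\]
A finite limit of $s_n$ can be absorbed into $\psi$. So we may assume that $s_n\equiv s_*=0$ or $s_n\to s_*=\pm\infty$. Then
\begin{equation}\label{eq:decoupling}
\begin{aligned}
 \|v_n(0)\|^2&=\|\psi\|^2+\|z_n\|^2+o(1),\\
 E(v_n)&=E(S(s_n)\psi)+E(S(s_n)z_n)+o(1).
\end{aligned}
\end{equation}
The second line follows from the Brezis--Lieb lemma \cite{BL} if $s_*=0$, and from $\|S(s_n)\psi\|_r\to0$ otherwise.

Suppose that $\|z_n\|$ has a positive limit. For large $n$, both $S(s_n)\psi$ and $S(s_n)z_n$ have squared norm less than $G$. By \eqref{eq:lower}, their energies have a positive lower bound. By \eqref{eq:decoupling}, they then belong to $\Acal$ and have energy at most some fixed $E'<E_c$. Let $V_n$ and $W_n$ be the solutions that take these two values at time $s_n$. They are bounded in $L^\infty H^1$, and their $X(\R)$ norms are at most $\Lambda(E')$. Lemma~\ref{lem:weak} gives $V\in X(\R)$ with
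\[
 V=S(t)\psi+\Ical_{s_*}f(V),
\]
and it gives $\|1_KW_n\|_X\to0$ for every compact $K\subset\R^{1+d}$.

We apply Lemma~\ref{lem:stability} to the solution $v_n(\cdot-s_n)$, with $s=s_n$ and $\tilde v=V+W_n$. The error is
\[
 g_n=(\Ical_{s_*}-\Ical_{s_n})f(V)+\Ical_{s_n}\bigl[f(V)+f(W_n)-f(V+W_n)\bigr].
\]
The $X$ norm of $V$ on the interval between $s_n$ and $s_*$ tends to zero. Hence so does the $X(\R)$ norm of the first term, by \eqref{eq:hls}. The bracket is bounded pointwise by $C(|V||W_n|^{p-1}+|V|^{p-1}|W_n|)$. By H\"older's inequality, the $L^{a/p}L^{r'}$ norm of this expression over $K$ tends to zero. Its norm over the complement of $K$ is uniformly small if $K$ is large, because $V\in X(\R)$. Thus $\|g_n\|_X\to0$, and $\|v_n\|_{X(I_n)}$ is bounded. This contradicts \eqref{eq:two-sided}.

Therefore $z_n\to0$ in $H^1$. If $s_*=\infty$, then
\[
 \|S(t)v_n(0)\|_{X([0,\infty))}\le\|S(t)\psi\|_{X([s_n,\infty))}+o(1)\to0,
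\]
and the small-data bound contradicts \eqref{eq:two-sided}. The case $s_*=-\infty$ is excluded in the same way. Hence $s_*=0$ and $v_n(0)\to\psi$.
\end{proof}

\begin{corollary}\label{cor:ap}
Let $E_c$ be as in Lemma~\ref{lem:ps}. A solution in $\Acal$ with $E(v)\le E_c$ and $\|v\|_{X([0,\infty))}=\infty$ is almost periodic on $[0,\infty)$.
\end{corollary}

\begin{proof}
If $t_n\to\infty$, apply Lemma~\ref{lem:ps} to $v(\cdot+t_n)$. If $t_n$ is bounded, use the continuity of $v$.
\end{proof}

\subsection{Scattering and convergence}

\begin{proposition}\label{prop:scatter}
We have $\Lambda(E)<\infty$ for every $E<E_*$.
\end{proposition}

\begin{proof}
Otherwise $E_c=\sup\{E<E_*:\Lambda(E)<\infty\}$ lies in $(0,E_*)$. Choose solutions $v_n$ in $\Acal$ with $E(v_n)\le E_c+\frac1n$ and $\|v_n\|_{X(\R)}\to\infty$. After time translations they satisfy \eqref{eq:two-sided}. By Lemma~\ref{lem:ps}, we may assume that $v_n(0)\to\psi$, where $E(\psi)\le E_c$ and $\|\psi\|^2\le E_c/\beta<G$.

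Let $v$ be the solution with $v(0)=\psi$. If $\|v\|_{X([0,\infty))}$ were finite, Lemma~\ref{lem:stability} with $\tilde v=v$ would bound $\|v_n\|_{X([0,\infty))}$. So this norm is infinite, and $v$ is nonzero and almost periodic on $[0,\infty)$ by Corollary~\ref{cor:ap}. Since $E(v)<E_*$, this contradicts Proposition~\ref{prop:rigidity}.
\end{proof}

\begin{corollary}\label{cor:threshold}
Let $\mu=1$, and let $v$ be a solution in $\Acal$ with $\|v\|_{X([0,\infty))}=\infty$. Then $E(v)=E_*$, the estimate \eqref{eq:decay} holds, and $\|v\|_{X((-\infty,0])}<\infty$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:scatter}, Corollary~\ref{cor:ap} applies with $E_c=E_*$. Proposition~\ref{prop:rigidity} then gives the first two conclusions. If the backward norm were infinite, time reversal would make $v$ almost periodic on $\R$, which the same proposition excludes.
\end{proof}

\section{Dynamics near the ground state orbit}\label{sec:local}

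We now determine the solutions that satisfy \eqref{eq:decay}. In this section $\mu=1$ and $p\ge2$. The latter condition follows from \eqref{eq:plane-range} when $d\le5$, and it is the only reason for this restriction on the dimension.

\subsection{Spectral decomposition}
For $v=Q+h$, the equation reads
\begin{equation}\label{eq:perturbation}
 \partial_th=\Lcal h+iU\Rcal(\Repart h),
\end{equation}
where
\[
 \Lcal h=-i\omega h+iU(pQ^{p-1}\Repart h),\qquad\Rcal(k)=f(Q+k)-f(Q)-f'(Q)k.
\]
The second term of $\Lcal$ is bounded on $H^1$, so $\Lcal$ generates a strongly continuous group of real-linear operators. In the original variables, this group solves $\partial_t^2k=\Delta Lk$. The regularization used in Lemma~\ref{lem:lwp} shows that it preserves the symmetric form
\[
 \Bcal\bigl((k_0,k_1),(l_0,l_1)\bigr)=\langle Lk_0,l_0\rangle+\langle k_1,l_1\rangle_{\dot H^{-1}}.
\]

\begin{lemma}\label{lem:spectral}
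There are $\lambda_0>0$, a vector $Y_-$ with $\langle\Repart Y_-,Q\rangle_{H^1}>0$, and a bounded projection $Ph=\alpha(h)Y_-$ that commutes with $e^{t\Lcal}$, such that for $t\ge0$,
\[
 e^{t\Lcal}Y_-=e^{-\lambda_0t}Y_-,\qquad\|e^{-t\Lcal}(1-P)h\|\lesssim(1+t)\|h\|.
\]
\end{lemma}

\begin{proof}
Minimize $\langle Lk,k\rangle$ over real $k\in H^1\cap\dot H^{-1}$ with $\|k\|_{\dot H^{-1}}=1$. The infimum is negative, because $\langle LQ,Q\rangle<0$ and $H^1\cap\dot H^{-1}$ is dense in $H^1$. On the constraint set $\|k\|_2^2\le\|k\|$, so $\langle Lk,k\rangle\ge\|k\|^2-C\|k\|$. Hence the infimum is a finite number $-\lambda_0^2$, and minimizing sequences are bounded. A weak limit $Y$ satisfies $\langle LY,Y\rangle\le-\lambda_0^2$ and $\|Y\|_{\dot H^{-1}}\le1$. By homogeneity it is a minimizer, and its Euler--Lagrange equation is $\Delta LY=\lambda_0^2Y$. Lemma~\ref{lem:L} with $g=Q$ shows that $\langle Y,Q\rangle_{H^1}\ne0$. We choose the sign of $Y$ so that this number is positive.

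The vectors $Y_\pm=(Y,\pm\lambda_0Y)\in\Hcal$ satisfy
\[
 e^{t\Lcal}Y_\pm=e^{\pm\lambda_0t}Y_\pm,\qquad\Bcal(Y_\pm,Y_\pm)=0,\qquad\Bcal(Y_+,Y_-)=-2\lambda_0^2.
\]
Thus $\Hcal=\R Y_-\oplus\R Y_+\oplus\Hcal_c$, where $\Hcal_c$ is the $\Bcal$-orthogonal complement of $\{Y_+,Y_-\}$. All three summands are closed and invariant. Let $P$ be the projection onto the first.

It remains to estimate a linear solution $(k,\partial_tk)$ in $\Hcal_c$ with data $h$. It satisfies $\langle Lk,Y\rangle=0$. By Lemma~\ref{lem:L} with $g=Y$, both terms of the conserved quantity $\langle Lk,k\rangle+\|\partial_tk\|_{\dot H^{-1}}^2$ are nonnegative, so both are $O(\|h\|^2)$. Consequently
\[
 \Bigl|\frac{\mathrm d}{\mathrm dt}\langle k,\partial_jQ\rangle_{H^1}\Bigr|\lesssim\|\partial_tk\|_{\dot H^{-1}}\lesssim\|h\|.
\]
The second inequality of Lemma~\ref{lem:L} now gives $\|k(t)\|\lesssim(1+|t|)\|h\|$.
\end{proof}

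\subsection{The time-one map}

\begin{lemma}\label{lem:time-one}
If $\|h(0)\|$ is small, the solution of \eqref{eq:perturbation} exists on $[0,1]$ and satisfies
\begin{equation}\label{eq:unit-time}
 \sup_{0\le t\le1}\|h(t)\|\lesssim\|h(0)\|,\qquad h(1)=e^{\Lcal}h(0)+\Phi(h(0)).
\end{equation}
Here $\Phi(0)=0$, and the Lipschitz constant of $\Phi$ on the ball of radius $\delta$ in $H^1$ tends to zero with $\delta$.
\end{lemma}

\begin{proof}
Write $Z=Z([0,1])$. Multiplication by $Q^{p-1}$ maps $W^{1,r}$ to $W^{1,r'}$. Applying \eqref{eq:strichartz} on short subintervals, we see that the solution of $\partial_th=\Lcal h+iUg$ obeys
\begin{equation}\label{eq:linear-Z}
 \|h\|_Z\lesssim\|h(0)\|+\|g\|_{L^{q'}W^{1,r'}}.
\end{equation}

For real $k$, put $m(k)=f'(Q+k)-f'(Q)$. Then
\[
 \nabla m(k)=[f''(Q+k)-f''(Q)]\nabla Q+f''(Q+k)\nabla k.
\]
As $\|k\|_r\to0$, both $m(k)$ and the first term on the right tend to zero in $L^{r/(p-1)}$. For $p>2$, this follows from the continuity and growth of $f'$ and $f''$. For $p=2$ we have $|m(k)|\le2|k|$ and $f''=2\operatorname{sgn}$, and dominated convergence applies because $Q>0$. The second term is $O(\|\nabla k\|_r)$ in $L^{r/(p-1)}$. Since
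\[
 \Rcal(k)-\Rcal(l)=(k-l)\int_0^1m(l+s(k-l))\dd s,
\]
H\"older's inequality gives, as $\|k\|_r+\|l\|_r\to0$,
\[
 \|\Rcal(k)-\Rcal(l)\|_{W^{1,r'}}\le o(1)\|k-l\|_{W^{1,r}}+C(\|\nabla k\|_r+\|\nabla l\|_r)\|k-l\|_r.
\]
Because $q'<q$, the map $\Rcal:Z\to L^{q'}W^{1,r'}$ has Lipschitz constant $o(1)$ on small balls. The lemma follows from \eqref{eq:linear-Z} and the contraction principle.
\end{proof}

\subsection{The special solutions}

\begin{proposition}\label{prop:special}
There are solutions $Q^\pm$ of energy $E_*$ that converge exponentially to $Q$ in $H^1$ as $t\to\infty$ and satisfy $\pm(\|\Repart Q^\pm(t)\|^2-G)>0$. Every forward-global solution that satisfies \eqref{eq:decay} and does not belong to $\Qcal$ equals $Q^-$ or $Q^+$, up to sign and translations in space and time.
\end{proposition}

\begin{proof}
Fix $0<\eta<\lambda_0$, and let $\ell_\eta$ be the space of sequences $(h_n)_{n\ge0}$ in $H^1$ with norm $\sup_ne^{\eta n}\|h_n\|$. We call a small sequence an orbit if $h_{n+1}=e^{\Lcal}h_n+\Phi(h_n)$ for all $n$. A small element of $\ell_\eta$ is an orbit with $\alpha(h_0)=\alpha_0$ if and only if
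\begin{equation}\label{eq:LP}
 h_n=e^{-\lambda_0n}\alpha_0Y_-+\sum_{j<n}e^{(n-1-j)\Lcal}P\Phi(h_j)-\sum_{j\ge n}e^{(n-1-j)\Lcal}(1-P)\Phi(h_j).
\end{equation}
To derive this formula, iterate the $P$ component forward from index $0$ and the other component backward from index $m$. By Lemma~\ref{lem:spectral}, the boundary term $e^{(n-m)\Lcal}(1-P)h_m$ tends to zero as $m\to\infty$. The converse follows by substitution.

By Lemmas~\ref{lem:spectral} and~\ref{lem:time-one}, the two sums define a map of $\ell_\eta$ that vanishes at zero and has Lipschitz constant $o(1)$ on small balls. Hence there is a ball $B_\eta$ about zero with the following properties:
\begin{enumerate}
\item two orbits in $B_\eta$ with the same value of $\alpha(h_0)$ coincide;
\item every sufficiently small $\alpha_0$ is the value of $\alpha(h_0)$ for an orbit in $B_\eta$;
\item for orbits in $B_\eta$, $h_0=\alpha_0Y_-+o(|\alpha_0|)$ as $\alpha_0\to0$.
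\end{enumerate}
The third property gives
\begin{equation}\label{eq:sign}
 \|Q+\Repart h_0\|^2-G=2\alpha_0\langle\Repart Y_-,Q\rangle_{H^1}+o(|\alpha_0|).
\end{equation}
Take $\eta=\lambda_0/2$, and let $Q^\pm$ be the maximal solutions with data $Q+h_0$, for one small positive and one small negative $\alpha_0$. They converge exponentially to $Q$ by \eqref{eq:unit-time}, and so have energy $E_*$. The sign of $\|\Repart Q^\pm(t)\|^2-G$ is given by \eqref{eq:sign} at $t=0$, and it is preserved by the flow.

Now let $v$ satisfy \eqref{eq:decay}. Then $\|v(t)-v_\infty\|_{H^{-1}}\lesssim e^{-ct}$ for some $v_\infty$. There are also $t_n\in[n,n+1]$ and $Q_n\in\Qcal$ with $\|v(t_n)-Q_n\|\lesssim e^{-cn}$. Since $\Qcal$ is bounded in $H^3$, interpolation between $H^{-1}$ and $H^3$ gives $\|Q_n-v_\infty\|\lesssim e^{-cn/2}$. Hence $v_\infty\in\Qcal$, and by symmetry we may assume that $v_\infty=Q$. Applying \eqref{eq:unit-time} twice from each $t_n$, we find that $h=v-Q$ decays exponentially in $H^1$.

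Choose $\eta\le\lambda_0/2$ below this rate of decay. For all large $t$, the sequence $(h(t+n))_{n\ge0}$ is an orbit in $B_\eta$. As $v\notin\Qcal$, property (1) shows that $\alpha(h(t))\ne0$. This function is continuous and tends to zero. By \eqref{eq:sign}, its sign is that of $\|u(t)\|^2-G$. The same statements hold for whichever of $Q^\pm$ has this sign. By the intermediate value theorem, the two coefficients take a common value at two large times. Property (1) and uniqueness then show that the two solutions are time translates of each other.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

The remaining ingredient is an analysis of the region $D<0$. It relies on the concavity method, and it does not use \eqref{eq:plane-range}.

\begin{lemma}\label{lem:concavity}
Let $\mu=1$. There are $\varepsilon_1,\eta_1,\gamma>0$ with the following property. Let $0\le\varepsilon\le\varepsilon_1$, and let $v$ be a solution with $E\le E_*+\varepsilon^2$ and $D(u(t))<-\varepsilon$ on an interval $I$. Suppose that $\ell\in H^1$ is real, $\|\ell\|\le\eta_1$, and $u(t)-\ell\in\dot H^{-1}$ at some time in the lifespan. Then $y(t)=\|u(t)-\ell\|_{\dot H^{-1}}^2$ is finite and positive on $I$, and
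\begin{equation}\label{eq:concavity}
 |y'|\le2\sqrt y\,\|w\|_2,\qquad y''\ge|D(u)|,\qquad yy''\ge(1+\gamma)(y')^2.
\end{equation}
\end{lemma}

Such an $\ell$ always exists: restrict the Fourier transform of $u(t_0)$ to a small ball about the origin.

\begin{proof}
Since $\partial_tu$ is continuous with values in $\dot H^{-1}$, the function $y$ is finite and $C^1$, and the first inequality holds. By \eqref{eq:lower}, $\|u\|^2>G$ on $I$. Hence $y>0$ if $\eta_1^2<G$. Integrating \eqref{eq:equipartition} in time and letting $R\to\infty$ gives
\[
 y''=2\|w\|_2^2-2D(u)+2\langle J'(u),\ell\rangle.
\]
Since $\varepsilon<|D(u)|$, Lemma~\ref{lem:distance} gives $\|J'(u)\|_{H^{-1}}\le2C_0|D(u)|$. From \eqref{eq:energy-split},
\[
 \frac{p+1}2\|w\|_2^2\le|D(u)|+(p+1)\varepsilon^2\le\bigl(1+(p+1)\varepsilon_1\bigr)|D(u)|.
\]
For small $\eta_1$, it follows that $y''\ge|D(u)|$ and
\[
 y''\ge\Bigl(2+\frac{(p+1)(1-2C_0\eta_1)}{1+(p+1)\varepsilon_1}\Bigr)\|w\|_2^2.
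\]
The coefficient tends to $p+3>4$ as $\varepsilon_1,\eta_1\to0$. We may therefore write it as $4(1+\gamma)$ with $\gamma>0$. The first inequality in \eqref{eq:concavity} now gives the third.
\end{proof}

The third inequality says that $y^{-\gamma}$ is concave. A positive concave function on an interval that is unbounded above is nondecreasing. Therefore
\begin{equation}\label{eq:monotone}
 \sup I=\infty\quad\Longrightarrow\quad y'\le0\ \text{ on }I.
\end{equation}

\begin{proposition}\label{prop:upper}
Let $\mu=1$, and let $v$ be a maximal solution with $E\le E_*$, $\|u(0)\|^2>G$ and $T_+=\infty$. Then $E=E_*$, the estimate \eqref{eq:decay} holds, and $T_->-\infty$.
\end{proposition}

\begin{proof}
The inequality $\|u\|^2>G$ persists, so \eqref{eq:energy-split} gives $D(u)<-(p+1)(E_*-E)\le0$ on the whole lifespan. Apply Lemma~\ref{lem:concavity} with $\varepsilon=0$. By \eqref{eq:monotone}, $y'\le0$. For $t\ge0$, \eqref{eq:concavity} and Lemma~\ref{lem:distance} then yield
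\[
 \int_t^\infty|D(u(s))|\dd s\le-y'(t)\le2\sqrt{y(0)}\,\rho(t)\lesssim|D(u(t))|.
\]
In particular $|D|$ is integrable, which forces $E=E_*$. The inequality also shows that the left side decays exponentially. By Lemma~\ref{lem:distance} and \eqref{eq:speed}, this gives \eqref{eq:decay}. If $T_-=-\infty$, time reversal would give $y'\ge0$ as well. Then $y$ would be constant, contrary to $y''>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:below}]
The scattering statements follow from Proposition~\ref{prop:scatter} and Lemma~\ref{lem:lwp}. In the focusing case, $\|u_0\|^2=G$ is incompatible with $E<E_*$. If $\|u_0\|^2>G$, Proposition~\ref{prop:upper} and time reversal show that both endpoints of the lifespan are finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Take $Q^\pm$ from Proposition~\ref{prop:special}. The solution $Q^-$ lies in $\Acal$ and has infinite forward $X$ norm, since it converges to $Q$. It scatters backward by Corollary~\ref{cor:threshold}. The solution $Q^+$ blows up backward by Proposition~\ref{prop:upper}.

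Let $v$ have energy $E_*$. The case $\|u_0\|^2=G$ was settled in Section~\ref{sec:prelim}. Suppose that $\|u_0\|^2<G$ and that $v$ does not scatter in both directions. After time reversal, we may assume that its forward $X$ norm is infinite. Corollary~\ref{cor:threshold} gives \eqref{eq:decay}, and Proposition~\ref{prop:special} identifies $v$ with a symmetry transform of $Q^-$.

Finally, suppose that $\|u_0\|^2>G$ and that $v$ does not blow up in both directions. After time reversal, $T_+=\infty$. Proposition~\ref{prop:upper} gives \eqref{eq:decay}, and Proposition~\ref{prop:special} identifies $v$ with a symmetry transform of $Q^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:above}]
Let $v$ be a forward-global solution with $E\le E_*+\varepsilon^2$ that does not scatter forward. Then $\|v\|_{X([0,\infty))}=\infty$. We show that $\rho(t)\le\delta$ for all large $t$, provided that $\varepsilon$ is small in terms of $\delta$. There are three kinds of times to consider.

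\emph{Case 1: $\|u(t)\|^2\le G$.} Suppose that the conclusion fails at such times, for a sequence $\varepsilon_n\to0$. There are then solutions $v_n$ as above and times $t_n$ with
\[
 \|v_n\|_{X([0,t_n])}\ge n,\qquad\|u_n(t_n)\|^2\le G,\qquad\rho(v_n(t_n))>\delta.
\]
By Proposition~\ref{prop:scatter}, Lemma~\ref{lem:ps} applies to $v_n(\cdot+t_n)$ with $E_c=E_*$. After passing to a subsequence and translating, $v_n(t_n)\to\psi$. The limit satisfies $E(\psi)\le E_*$, $\|\Repart\psi\|^2\le G$ and $\rho(\psi)\ge\delta$, so $\psi\in\Acal$. By Corollary~\ref{cor:threshold}, the solution with data $\psi$ has finite $X$ norm on at least one half-line. Lemma~\ref{lem:stability} then bounds the norms of $v_n(\cdot+t_n)$ in that direction, a contradiction.

\emph{Case 2: $\|u(t)\|^2>G$ and $D(u(t))\ge-\varepsilon$.} By \eqref{eq:energy-split}, $D(u(t))\le(p+1)\varepsilon^2$. Lemma~\ref{lem:distance} therefore gives $\rho(t)\lesssim\varepsilon$.

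\emph{Case 3: $D(u(t))<-\varepsilon$.} The positive times with this property form an open set. It has no unbounded component, since on such a component \eqref{eq:monotone} would contradict $y''>\varepsilon$. It is therefore enough to consider a component $(t_1,t_2)$ with $0<t_1<t_2<\infty$. At its endpoints $D=-\varepsilon$, so $\rho(t_1)+\rho(t_2)\lesssim\varepsilon$ by Case~2.

Fix $\sigma>0$ so that the part of $Q$ with frequencies $|\xi|\le\sigma$ has norm at most $\eta_1/2$. Let $\ell$ be the corresponding part of $u(t_1)$. For small $\varepsilon$, we have $\|\ell\|\le\eta_1$ and $y(t_1)\le\sigma^{-2}\|u(t_1)\|_2^2\lesssim1$. By \eqref{eq:concavity}, $\sqrt y$ is convex, and its derivative is $O(\varepsilon)$ at both endpoints. Hence
\begin{equation}\label{eq:slow}
 |y'|\lesssim\varepsilon\sqrt y\qquad\text{on }[t_1,t_2].
\end{equation}
Suppose that $y(t_3)=y(t_1)+1$ for some $t_3\in(t_1,t_2]$. From the minimum point of $y$ in $[t_1,t_3]$ onward, $((y')^2)'\ge2\varepsilon y'$. Integrating gives $y'(t_3)^2\ge2\varepsilon$, which contradicts \eqref{eq:slow} for small $\varepsilon$. So $y\lesssim1$ on $[t_1,t_2]$, and
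\[
 \varepsilon(t_2-t_1)\le y'(t_2)-y'(t_1)\lesssim\varepsilon.
\]
The length of the component is thus bounded by a constant depending only on $d$ and $p$. Applying \eqref{eq:unit-time} a bounded number of times gives $\rho\lesssim\varepsilon$ on $[t_1,t_2]$.

In all three cases, $\rho(t)\le\delta$ for large $t$ once $\varepsilon$ is small.
\end{proof}

\end{document}
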